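\documentclass[11pt,oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{defn}[lem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\W}{\mathcal W}
\newcommand{\Wl}{\mathcal W_{\mathrm{loc}}}
\newcommand{\Orb}{\mathcal O}
\newcommand{\Alg}{\mathfrak A}
\newcommand{\Pres}{\mathsf P}
\newcommand{\s}{\sigma}
\newcommand{\ep}{\varepsilon}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Lip}{\mathrm{Lip}}
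\newcommand{\ev}{\mathrm{ev}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\mix}[1]{\|#1\|_{*}}

\title[Equilibrium states without holonomies]{Uniqueness of equilibrium states for $\GL_d(\R)$-cocycles without holonomies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider H\"older $\GL_d(\R)$-cocycles over mixing subshifts of finite type, with no bunching or holonomy assumption. We introduce a condition on heteroclinic orbits, weak irreducibility, and prove that it is necessary and sufficient for the norm potential to have a unique equilibrium state after the addition of any H\"older function. This contains the theorem of Butler and Park on irreducible $\GL_2(\R)$-cocycles with canonical holonomies. In dimension two, the absence of an invariant line bundle gives uniqueness on twice the fiber-bunching range, and this range is optimal. In dimension $d\ge2$, an irreducible fiber-bunched cocycle has at most $d-1$ ergodic equilibrium states, and this bound is attained.
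\end{abstract}

\maketitle

\section{Introduction}

This paper is about the uniqueness of equilibrium states for norms of matrix products. Let $(\Sigma,\s)$ be a two-sided mixing subshift of finite type, with the metric $\dist(x,y)=\theta^{\min\{|i|\colon x_i\ne y_i\}}$ for some $\theta\in(0,1)$. Given an $\alpha$-H\"older map $\A\colon\Sigma\to\GL_d(\R)$, put $\A^n(x)=\A(\s^{n-1}x)\cdots\A(x)$ and $\A^{-n}(x)=\A^n(\s^{-n}x)^{-1}$. The \emph{norm potential} of $\A$ is $\Phi_\A=\{\log\|\A^n\|\}_{n\ge1}$, and the top Lyapunov exponent of an invariant probability measure $\mu$ is
$$\lambda(\mu)=\lambda(\A,\mu)=\lim_{n\to\infty}\frac1n\int\log\|\A^n\|\,d\mu .$$
For $t>0$ and a H\"older function $\psi$, an \emph{equilibrium state} of $t\Phi_\A+\psi$ is an invariant probability measure that maximizes $h_\mu(\s)+t\lambda(\mu)+\int\psi\,d\mu$.

We say that $\A$ has a \emph{canonical stable holonomy} if
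$$H^s_{x,y}=\lim_{n\to\infty}\A^n(y)^{-1}\A^n(x)$$
exists whenever $y$ lies in the stable set $\W^s(x)$, and is continuous on the set of pairs in a common local stable set. The canonical unstable holonomy $H^u$ is defined with $n\to-\infty$. Both exist if $\A$ is locally constant, and also if it is \emph{fiber-bunched}, that is, if $\|\A(x)\|\|\A(x)^{-1}\|\theta^\alpha<1$ for all $x$. A cocycle with both holonomies is \emph{irreducible} if no continuous sub-bundle other than $0$ and $\R^d$ is invariant under $\A$, $H^s$ and $H^u$.

Butler and Park \cite[Theorem A]{BP} proved that $\Phi_\A$ has a unique equilibrium state if $d=2$ and $\A$ is irreducible with H\"older canonical holonomies. In higher dimension, uniqueness is known for irreducible locally constant cocycles \cite{FK} and for typical fiber-bunched cocycles \cite{Park} (see also \cite{MV}). It is also known for irreducible cocycles under a strong bunching condition, by \cite{BG} and \cite[Section 5.4]{BP}. All of these results use holonomies, even to formulate their hypotheses. We remove the holonomies and the restriction on the dimension, and we find the exact hypothesis.

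For a periodic point $p$, let $E_p\subset\R^d$ be the sum of the generalized eigenspaces of $\A^{\mathrm{per}(p)}(p)$ for the eigenvalues of maximal modulus. Let $\pi_p$ be the spectral projection onto $E_p$. A \emph{connection} from $p$ to a periodic point $q$ is a pair $\gamma=(z,k)$ with $k\ge0$, $z\in\Wl^u(p)$ and $\s^kz\in\Wl^s(q)$. Its \emph{transition map} is
\begin{equation}\label{eq:theta}
\Theta_\gamma=\lim_{n\to\infty}\pi_q\,\A^n(q)^{-1}\A^{2n+k}(\s^{-n}z)\,\A^{-n}(p)\big|_{E_p}\colon E_p\to E_q,
\end{equation}
where $n$ runs through the common multiples of the two periods. This limit exists for every H\"older cocycle (Lemma \ref{lem:partial}). When canonical holonomies exist it equals $\pi_qH^s_{\s^kz,q}\A^k(z)H^u_{p,z}|_{E_p}$, a compression of the maps used in the twisting condition of Bonatti and Viana \cite{BV}.

\begin{defn}
Periodic points $p,q$ are \emph{linked} if there are connections $\gamma$ from $p$ to $q$ and $\gamma'$ from $q$ to $p$ such that $\Theta_{\gamma'}\Theta_\gamma$ is not nilpotent. The cocycle is \emph{weakly irreducible} if any two periodic points are linked.
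\end{defn}

Write $\mu_p$ for the invariant probability measure on the orbit of $p$, and $\lambda(p)=\lambda(\mu_p)$. An invariant measure $\mu$ is \emph{approximable} if there are periodic points $p_j$ with $\mu_{p_j}\to\mu$ and $\lambda(p_j)\to\lambda(\mu)$. Our main result is the following.

\begin{thmx}\label{thm:A}
For every $d$ and every H\"older cocycle $\A\colon\Sigma\to\GL_d(\R)$, the following are equivalent.
\begin{enumerate}
\item $\A$ is weakly irreducible.
\item For all $t>0$ and all H\"older $\psi$, the potential $t\Phi_\A+\psi$ has a unique equilibrium state.
\item For all locally constant $\psi$, the potential $\Phi_\A+\psi$ has a unique equilibrium state.
\item Every invariant probability measure is approximable.
\end{enumerate}
When these conditions hold, the equilibrium states in (2) have full support.
\end{thmx}

There is also an exact criterion for a single potential. The approximability of ergodic measures goes back to Kalinin \cite{Kal} (see also \cite{Bac}). The new content of the next theorem is the converse.

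\begin{thmx}\label{thm:B}
Let $\A$ and $\psi$ be H\"older and let $t>0$. An equilibrium state of $t\Phi_\A+\psi$ is ergodic if and only if it is approximable. In particular, the equilibrium state is unique if and only if every equilibrium state is approximable.
\end{thmx}

We next compare weak irreducibility with the absence of invariant sub-bundles.

\begin{thmx}\label{thm:C}
An $\alpha$-H\"older cocycle $\A$ is weakly irreducible in each of the following cases.
\begin{enumerate}
\item $d=2$, and $\A$ has both canonical holonomies and is irreducible.
\item $d$ is arbitrary, $\A$ has a canonical stable holonomy, and no continuous sub-bundle other than $0$ and $\R^d$ is invariant under $\A$ and $H^s$.
\item $d=2$, there is no H\"older $\A$-invariant line bundle, and
\begin{equation}\label{eq:double}
\|\A(x)\|\,\|\A(x)^{-1}\|\,\theta^{2\alpha}<1\quad\text{for all }x.
\end{equation}
\end{enumerate}
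Condition \eqref{eq:double} is optimal. There is an $\alpha$-H\"older $\GL_2(\R)$-cocycle that satisfies it with $\le$ in place of $<$, has no continuous invariant line bundle, and has two ergodic equilibrium states for $\Phi_\A$.
\end{thmx}

Case (1) shows that Theorem \ref{thm:A} contains \cite[Theorem A]{BP}. The holonomy in case (2) exists for all fiber-bunched cocycles. It also exists for all cocycles over one-sided shifts, however far from conformal they are. Case (3) extends the planar classification of \cite{BP} beyond the range in which holonomies must exist.

\begin{cor}\label{cor:plane}
Let $d=2$ and assume \eqref{eq:double}. Then $\Phi_\A$ has more than one equilibrium state if and only if $\A$ is H\"older conjugate to a cocycle $\left(\begin{smallmatrix}a&b\\0&c\end{smallmatrix}\right)$ in which $\log|a|$ and $\log|c|$ have the same pressure and are not cohomologous. In that case there are exactly two ergodic equilibrium states.
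\end{cor}

Finally, irreducibility itself does not imply uniqueness when $d\ge3$. The sharp form of the Butler--Park theorem in dimension $d$ is the following.

\begin{thmx}\label{thm:D}
Let $d\ge2$, and let $\A$ be an irreducible H\"older cocycle whose local canonical holonomies are H\"older functions of the pair $(x,y)$. Then $t\Phi_\A+\psi$ has at most $d-1$ ergodic equilibrium states, for all $t>0$ and H\"older $\psi$. For every $d\ge2$ there is an irreducible fiber-bunched cocycle for which $\Phi_\A$ has exactly $d-1$.
\end{thmx}

\begin{rem}
Fiber-bunched cocycles satisfy the regularity assumption of Theorem \ref{thm:D}. Indeed, the limits defining their holonomies converge exponentially fast, and the H\"older constants of the approximants grow at most exponentially. For $d\ge3$, we do not determine the largest bunching range in which the absence of continuous invariant sub-bundles implies uniqueness. By Theorem \ref{thm:C}(2), it includes the fiber-bunched range.
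\end{rem}

The proof replaces $\A$ by a one-step cocycle of operators, acting on a symbolic analogue of the anisotropic spaces of \cite{BKL,GL}. (Related spaces for two-sided shifts appear in \cite{MS}.) We show that each closed prime ideal of the Banach algebra generated by these operators carries at most one ergodic equilibrium state. The argument adapts the gluing of words in \cite{FK}, and the ideals play a role similar to that of homoclinic classes in \cite{BCS}.

Section \ref{sec:prelim} collects preliminaries, and Section \ref{sec:model} constructs the operators. Theorem \ref{thm:B} is proved in Section \ref{sec:B} and Theorem \ref{thm:A} in Section \ref{sec:A}. Sections \ref{sec:C} and \ref{sec:D} treat Theorems \ref{thm:C} and \ref{thm:D}. Section \ref{sec:anosov} gives an application to Anosov diffeomorphisms.

\section{Preliminaries}\label{sec:prelim}

\subsection{Symbolic dynamics}
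We regard $\Sigma$ as the subset of a full shift $\Omega=\Omega^-\times\Omega^+$ determined by a list of allowed two-letter words. A point is written $x=x^-.x^+$, with past $x^-=(x_i)_{i<0}$ and future $x^+=(x_i)_{i\ge0}$. The sets $\Wl^u(x)$ and $\Wl^s(x)$ consist of the points of $\Sigma$ with the same past as $x$, and the same future as $x$, respectively. For a periodic point $p$ with orbit $\Orb_p$ we have
$$\W^u(\Orb_p)=\bigcup_{j\ge0}\s^j\Wl^u(p),\qquad \W^s(\Orb_p)=\bigcup_{j\ge0}\s^{-j}\Wl^s(p).$$
By mixing, $\W^u(x)\cap\W^s(y)$ is dense for all $x,y$. We write $x|_n=x_0\dots x_{n-1}$, and $[w]=\{x\colon x|_{|w|}=w\}$ for a word $w$. Throughout, $\rho=\theta^\alpha$, and $C$ denotes a constant that may change from line to line.

\subsection{Partial holonomies}

\begin{lem}\label{lem:partial}
Let $\s^np=p$ and $P=\A^n(p)$. The limits
$$h^u_p(z)=\lim_{m\to\infty}\A^{mn}(\s^{-mn}z)P^{-m}|_{E_p},\qquad h^s_p(z)=\lim_{m\to\infty}P^{-m}\pi_p\A^{mn}(z)$$
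exist and are $\alpha$-H\"older on $\Wl^u(p)$ and $\Wl^s(p)$, respectively. They satisfy
\begin{equation}\label{eq:equiv}
h^u_p(z)P=\A^n(\s^{-n}z)h^u_p(\s^{-n}z),\qquad Ph^s_p(z)=h^s_p(\s^nz)\A^n(z).
\end{equation}
The map $h^u_p(z)$ is injective, and $h^s_p(z)$ is onto $E_p$. The limit \eqref{eq:theta} exists and equals $h^s_q(\s^kz)\A^k(z)h^u_p(z)$.
\end{lem}

\begin{proof}
Let $R$ be the spectral radius of $P$, and choose a norm with $\|P\|\le Re^\ep$. Work in the Banach algebra of $\alpha$-H\"older matrix functions on $\Wl^u(p)$. The functions $B_j(z)=\A^n(\s^{-jn}z)$ satisfy $\|B_j-P\|\le C\rho^{jn}$, so $\|B_1\cdots B_m\|\le C(Re^\ep)^m$. The difference of two consecutive approximants is $B_1\cdots B_m(B_{m+1}-P)P^{-m-1}\pi_p$. Its norm is at most $Ce^{2\ep m}\rho^{mn}$, which is summable for small $\ep$.

The identity in \eqref{eq:equiv} passes to the limit. Since $h^u_p(p)$ is the inclusion of $E_p$, the map $h^u_p(z)$ is injective for $z$ near $p$, and then for all $z$ by \eqref{eq:equiv}. The proof for $h^s_p$ is the same with the order of the factors reversed. The formula for $\Theta_\gamma$ follows.
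\end{proof}

\subsection{Thermodynamic formalism}\label{ss:thermo}
The functions $\mu\mapsto h_\mu(\s)$ and $\mu\mapsto\lambda(\mu)$ are bounded, affine and upper semi-continuous, and they are the integrals of their values over the ergodic decomposition. Hence equilibrium states exist, and almost every ergodic component of an equilibrium state is again one.

We have $t\Phi_\A+\psi=t\Phi_{e^{\psi/t}\A}$ up to the obvious identification of $\psi$ with its Birkhoff sums. Multiplying $\A$ by $e^{\psi/t}$ multiplies each transition map by a positive number, and it does not affect approximability. We may therefore take $\psi=0$ when proving uniqueness statements. We fix $t>0$ and put $\Pres=\max_\mu\{h_\mu(\s)+t\lambda(\mu)\}$.

\section{An operator model for the cocycle}\label{sec:model}

\subsection{The operators}
Extend $\A$ to an $\alpha$-H\"older matrix function on $\Omega$ that vanishes when $x_0x_1$ is not allowed. For a word $w$ of length $n$, set
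$$\A_w(u,y)=\A^n(u.wy),\qquad u\in\Omega^-,\ y\in\Omega^+.$$
Let $\eta=\rho^{1/3}$. For a Banach space $Y$, let $\Lip_\eta(\Omega^\pm,Y)$ be the space of maps $f\colon\Omega^\pm\to Y$ for which the norm
$$\sup\|f\|+\sup_{u\ne u'}\eta^{-s(u,u')}\|f(u)-f(u')\|$$
is finite. Here $s(u,u')$ is the number of initial symbols, counted from the origin, on which $u$ and $u'$ agree. Write $\mix{\A_w}$ for the norm of $y\mapsto\A_w(\cdot,y)$ in $\Lip_{\eta^2}(\Omega^+,\Lip_\eta(\Omega^-,M_d(\C)))$.

\begin{lem}\label{lem:exp}
The norm $\mix{\A_w}$ is finite. If $\mu$ is ergodic, then $\frac1n\log\mix{\A_{x|_n}}\to\lambda(\mu)$ for $\mu$-almost every $x$.
\end{lem}

\begin{proof}
Let $s(u,u')=a$ and $s(y,y')=b$, and consider one factor $\A(\s^j(u.wy))$ of $\A_w$. Its difference in $u$ is at most $C\rho^a$, and its difference in $y$ is at most $C\rho^b$. Its mixed second difference is therefore at most $C\rho^{\max(a,b)}\le C\eta^a\eta^{2b}$. Telescope the product once in each variable. This bounds $\mix{\A_w}$ by $Cn^2$ times the largest product of at most three numbers
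$$M(i,j)=\sup_{u,y}\|\A^{j-i}(\s^i(u.wy))\|$$
associated with disjoint intervals $[i,j)$ that cover all but at most two points of $[0,n)$.

Fix $\ep>0$. Choose $k$ and $c>0$ so that the continuous function $g=\frac1k\log\max(\|\A^k\|,c)$ on $\Omega$ has $\int g\,d\mu<\lambda(\mu)+\ep$. Cut a product into blocks of length $k$ and average over the $k$ possible offsets. This gives $\log\|\A^m(z)\|\le\sum_{l<m}g(\s^lz)+C$ for all $z\in\Omega$ and all $m$.

By uniform continuity, $\sum_{l<n}|g(\s^lz)-g(\s^lx)|=o(n)$ uniformly over $z$ with $z|_n=x|_n$. By Birkhoff's theorem, for almost every $x$ and $w=x|_n$,
$$\log M(i,j)\le(j-i)(\lambda(\mu)+\ep)+o(n)$$
uniformly in $0\le i\le j\le n$. This gives the upper bound. The lower bound follows from $\mix{\A_{x|_n}}\ge\|\A^n(x)\|$.
\end{proof}

Let $X=\Lip_\eta(\Omega^-,\C^d)$, whose elements are regarded as row vectors, and let $V=\Lip_\eta(\Omega^+,X^*)$. For $F\in V$, $y\in\Omega^+$ and $\phi\in X$, define
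$$(L_wF)(y)(\phi)=F(wy)\big(u\mapsto\phi(uw)\A_w(u,y)\big).$$
Then $L_{ww'}=L_{w'}L_w$, the empty word gives the identity, and $L_w=0$ if $w$ does not occur in $\Sigma$. We write $L^n_x=L_{x|_n}$.

For $u\in\Omega^-$ and $r\in\Lip_\eta(\Omega^+,\C^d)$, define $[u,r]\in V$ by $[u,r](y)(\phi)=\phi(u)r(y)$. Then
\begin{equation}\label{eq:state}
L_w[u,r]=[uw,\A_w(u,\cdot)r(w\,\cdot)].
\end{equation}
We can factor $L_w=\mathsf Q_w\mathsf M_w\mathsf R_w$, where
\begin{gather*}
\mathsf R_wF(y)=F(wy),\qquad \mathsf M_wF(y)(\phi)=F(y)(\phi\A_w(\cdot,y)),\\
\mathsf Q_wF(y)(\phi)=F(y)(\phi(\cdot\,w)).
\end{gather*}
The operators $\mathsf R_w$ and $\mathsf Q_w$ have norm at most one, and $\|\mathsf M_w\|\le\mix{\A_w}$. Together with \eqref{eq:state}, this gives
\begin{equation}\label{eq:norms}
\sup\|\A_w\|\le\|L_w\|\le\mix{\A_w}.
\end{equation}

Fix $u_0\in\Omega^-$ and $y_0\in\Omega^+$. Define $\mathsf R^0_w$ and $\mathsf Q^0_w$ by replacing $F(wy)$ with $F(wy_0)$, and $\phi(\cdot\,w)$ with the constant $\phi(u_0w)$. Then
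\begin{equation}\label{eq:frozen}
\|\mathsf R_w-\mathsf R^0_w\|\le2\eta^{|w|},\qquad\|\mathsf Q_w-\mathsf Q_w^0\|\le2\eta^{|w|}.
\end{equation}
The operator $\mathsf Q^0_w\mathsf M_w\mathsf R^0_w$ maps the unit ball to elements $[u_0w,r]$ with $r$ bounded in $\Lip_{\eta^2}(\Omega^+,\C^d)$. It is therefore compact, by the Arzel\`a--Ascoli theorem. Hence $L_w$ lies within $4\eta^{|w|}\mix{\A_w}$ of a compact operator.

By Lemma \ref{lem:exp} and \eqref{eq:norms}, the cocycle $L^n_x$ has top exponent $\lambda(\mu)$ for every invariant $\mu$. The subadditive variational principle \cite{CFH}, applied to $t\log\|L^n_x\|$, then gives
\begin{equation}\label{eq:pressure}
\lim_{n\to\infty}\frac1n\log\sum_{|w|=n}\|L_w\|^t=\Pres .
\end{equation}

\subsection{Oseledets projections}
We use the main theorem of Froyland, Lloyd and Quas \cite{FLQ}, which extends work of Thieullen \cite{Thi}. It concerns a norm-continuous cocycle of operators on a Banach space, over an ergodic homeomorphism of a compact metric space. If the index of compactness of the cocycle is smaller than its top exponent, then the cocycle has a unique Oseledets splitting. The top space is finite-dimensional, and the splitting is continuous on compact sets of measure arbitrarily close to one.

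For ergodic $\mu$, the index of compactness of $L^n_x$ is at most $\lambda(\mu)+\log\eta$, so the theorem applies. Let $\Pi(x)\ne0$ be the projection onto the top space along the slower space. It has finite rank, and $\Pi(\s^nx)L^n_x=L^n_x\Pi(x)$. There is $\delta>0$ such that, for almost every $x$,
\begin{gather}
\|L^n_x(1-\Pi(x))\|\le e^{n(\lambda(\mu)-\delta)}\quad\text{for all large }n,\label{eq:slow}\\
\frac1n\log\inf\{\|L^n_xF\|\colon F\in\Pi(x)V,\ \|F\|=1\}\longrightarrow\lambda(\mu).\label{eq:fast}
\end{gather}
The uniformity in the vector comes from the Banach--Steinhaus theorem in \eqref{eq:slow}. In \eqref{eq:fast} it comes from the finite-dimensional Oseledets theorem on the top space.

When $\mu=\mu_p$ we write $e_p=\Pi(p)$. If $p=w^\infty$, then $e_p$ is the Riesz projection of $L_w$ for its spectral values of maximal modulus $e^{|w|\lambda(p)}$.

Let $\Alg$ be the norm closure of the linear span of the operators $L_w$. It is a separable unital Banach algebra. The next lemma is a form of periodic approximation; compare \cite{Kal,BD}.

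\begin{lem}\label{lem:closing}
Let $\mu$ be ergodic. For almost every $x$ there are periodic points $p_j$ and idempotents $f_j\in\Alg$ such that
$$\mu_{p_j}\to\mu,\qquad\lambda(p_j)\to\lambda(\mu),\qquad f_j\to\Pi(x),\qquad f_je_{p_j}=e_{p_j}.$$
In particular, $\mu$ is approximable, and $\Pi(x)\in\Alg$ almost everywhere.
\end{lem}

\begin{proof}
By recurrence, for almost every $x$ there is a sequence of times $n\to\infty$ along which $\s^nx\to x$ and $\Pi'=\Pi(\s^nx)\to\Pi=\Pi(x)$. For large $n$ in this sequence, $p=(x|_n)^\infty$ lies in $\Sigma$. If $x$ is generic, then $\mu_p\to\mu$.

Let $Q$ be the projection onto $\Pi'V$ along $\ker\Pi$. It equals $G\Pi G^{-1}$ with $G=1-\Pi+\Pi'\Pi\to1$, so $Q\to\Pi$. The operator $S=L^n_x\Pi$ satisfies $S=QSQ$. By \eqref{eq:fast}, it expands every vector of $QV$ by at least $e^{n\lambda(\mu)-o(n)}$.

Fix $\ep\in(0,\delta)$ and put $r=e^{n(\lambda(\mu)-\ep)}$. On the circle $|\zeta|=r$ we have $\|(\zeta-S)^{-1}\|\le C/r$, and $Q$ is the Riesz projection of $S$ for the exterior of this circle. By \eqref{eq:slow}, $\|L^n_x-S\|=o(r)$. So the circle lies in the resolvent set of $L^n_x$, and the Riesz projection $f$ of $L^n_x$ for its exterior satisfies $\|f-Q\|\to0$.

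It follows that $f$ has finite nonzero rank, so $L^n_x$ has only finitely many spectral values outside the circle. The circle thus lies in the unbounded component of the resolvent set. On that component the resolvent is a norm limit of polynomials in $L^n_x$, and hence $f\in\Alg$.

The spectral radius $e^{n\lambda(p)}$ of $L^n_x$ lies between $r$ and $\|L^n_x\|$. Therefore $fe_p=e_p$. Since $\ep$ is arbitrary, $\lambda(p)\to\lambda(\mu)$.
\end{proof}

By the theorems of Lusin and Egorov, every ergodic $\mu$ has a \emph{block}. By this we mean a compact set $B\subset\operatorname{supp}\mu$ of positive measure with the following properties.
\begin{itemize}
\item Lemma \ref{lem:closing} applies at every point of $B$.
\item $\Pi$ is continuous on $B$, and $\|\Pi(x)-\Pi(x')\|\le1/2$ for $x,x'\in B$.
\item \eqref{eq:slow} and \eqref{eq:fast} hold uniformly on $B$.
\item For each word $v$, its frequencies in $x_0\dots x_{n-1}$ and in $x_{-n}\dots x_{-1}$ tend to $\mu[v]$ uniformly on $B$.
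\end{itemize}
A \emph{return word} of $B$ is a word $x|_n$ with $n\ge1$ and $x,\s^nx\in B$. For $\mu_p$ we may take $B=\{p\}$.

\section{Proof of Theorem \ref{thm:B}}\label{sec:B}

\subsection{Seminorms and prime ideals}
Call a seminorm $N$ on $\Alg$ \emph{admissible} if it is submultiplicative and $N\le\|\cdot\|$. If $f$ is idempotent, then $N(f)=0$ or $N(f)\ge1$. Set
$$\lambda(N,\mu)=\inf_n\frac1n\int\log N(L^n_x)\,d\mu\le\lambda(\mu).$$
We say that $N$ \emph{sees} an ergodic measure $\mu$ if $\lambda(N,\mu)=\lambda(\mu)$.

\begin{lem}\label{lem:see}
Let $\mu$ be ergodic with block $B$, and let $N$ be admissible.
\begin{enumerate}
\item For each $x\in B$, the seminorm $N$ sees $\mu$ if and only if $N(\Pi(x))\ne0$.
\item If $N$ sees $\mu$, then $N(L^n_x(1-\Pi(x)))/N(L^n_x)\to0$ as $n\to\infty$, uniformly over $x\in B\cap\s^{-n}B$.
\item There is a periodic point $p$ such that every admissible seminorm that sees $\mu_p$ also sees $\mu$.
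\end{enumerate}
\end{lem}

\begin{proof}
The projections $\Pi(x)$, $x\in B$, are within $1/2$ of each other. So $N$ vanishes on all of them or on none. If it vanishes on all, then $N(L^n_x)\le\|L^n_x(1-\Pi(x))\|$ on $B$. Then \eqref{eq:slow} and Kingman's theorem give $\lambda(N,\mu)<\lambda(\mu)$.

Suppose that $N$ vanishes on none of them, and let $x,\s^nx\in B$. The projection $\Pi(x)$ contracts vectors of $\Pi(\s^nx)V$ by a factor of at most $2$. By \eqref{eq:fast}, the operator $G=\Pi(x)L^n_x\Pi(x)$ is therefore invertible on $\Pi(x)V$, with inverse of norm at most $e^{-n\lambda(\mu)+o(n)}$. By the Cayley--Hamilton theorem this inverse, composed with $\Pi(x)$, belongs to $\Alg$. Hence
$$1\le N(\Pi(x))\le e^{-n\lambda(\mu)+o(n)}N(L^n_x)$$
uniformly. With recurrence and \eqref{eq:slow}, this proves (1) and (2).

For (3), take $x\in B$ and choose $j$ in Lemma \ref{lem:closing} with $\|f_j-\Pi(x)\|<1$. If $N(e_{p_j})\ne0$, then $N(f_j)\ge1$, and so $N(\Pi(x))\ne0$.
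\end{proof}

A proper two-sided ideal $J\subset\Alg$ is \emph{prime} if $b\Alg a\subset J$ implies $a\in J$ or $b\in J$. We say that a closed ideal $J$ sees $\mu$ if the admissible seminorm $\dist(\cdot,J)$ does.

\begin{lem}\label{lem:prime}
Every nonzero idempotent $f\in\Alg$ lies outside some closed prime ideal.
\end{lem}

\begin{proof}
By Zorn's lemma, there is an ideal $J$ that is maximal among those not containing $f$. If some $a\in J$ were close enough to $f$, then $faf$ would be invertible in $f\Alg f$, and $f$ would lie in $J$. So $f\notin\overline J$, and $J$ is closed by maximality.

If $a,b\notin J$, then $f$ belongs to the ideal generated by $J$ and $a$, and to the ideal generated by $J$ and $b$. Thus $b\Alg a\subset J$ would imply $f=f^2\in J$.
\end{proof}

\subsection{One equilibrium state for each prime ideal}
Given an admissible $N$, give each word the weight
$$\omega(w)=N(L_w)^te^{-|w|\Pres}.$$

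\begin{lem}\label{lem:pole}
Suppose that $N$ sees an ergodic equilibrium state $\mu$. Let $\mathcal R$ be the set of return words of a block $B$, and let $\beta=\mu(B)$. Then
$$\sum_{w\in\mathcal R}\omega(w)e^{-s|w|}\ge\frac{\beta}{e^{s/\beta}-1}\qquad\text{for all }s>0.$$
\end{lem}

\begin{proof}
Let $\mu_B=\beta^{-1}\mu|_B$, let $\tau_k$ be the $k$-th return time to $B$, and let $w_k(x)=x|_{\tau_k(x)}$. Write $\mu(\cdot\mid x^-)$ for conditional probability given the past.

The function $I(x)=-\log\mu([x_0]\mid x^-)$ has integral $h_\mu(\s)$. Its $n$-th Birkhoff sum is $-\log\mu([x|_n]\mid x^-)$. Kac's formula therefore gives
$$\int\tau_k\,d\mu_B=\frac k\beta,\qquad-\int\log\mu([w_k(x)]\mid x^-)\,d\mu_B=\frac{k\,h_\mu(\s)}\beta .$$
The sequence $\log N(L_{w_k(x)})$ is subadditive over the first return map, with growth rate $\lambda(\mu)/\beta$. By Kingman's theorem, its $k$-th term has $\mu_B$-integral at least $k\lambda(\mu)/\beta$. Since $h_\mu(\s)+t\lambda(\mu)=\Pres$, Jensen's inequality yields
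$$\int_B\frac{\omega(w_k(x))e^{-s\tau_k(x)}}{\mu([w_k(x)]\mid x^-)}\,d\mu\ge\beta e^{-ks/\beta}.$$
Now sum over $k\ge1$. For each $x$, the words $w_k(x)$ are distinct elements $w$ of $\mathcal R$ with $x\in[w]$. Moreover, $\int_{[w]}\mu([w]\mid x^-)^{-1}d\mu\le1$ for every $w$. The lemma follows.
\end{proof}

\begin{prop}\label{prop:key}
Suppose that a closed prime ideal $J$ sees two ergodic equilibrium states $\mu_1,\mu_2$. Then $\mu_1=\mu_2$, and $\mu_1[v]>0$ for every word $v$ with $L_v\notin J$.
\end{prop}

\begin{proof}
If the statement fails, we are in one of two cases.
\begin{enumerate}
\item[(a)] $\mu_1\ne\mu_2$. In this case let $v$ be the empty word.
\item[(b)] $\mu_1=\mu_2$, and $\mu_1[v]=0$ for some $v$ with $L_v\notin J$.
\end{enumerate}
Let $N=\dist(\cdot,J)$. Choose blocks $B_1,B_2$ for the two measures, with sets of return words $\mathcal R_1,\mathcal R_2$. Let $\mathcal P\subset\Alg$ be the compact set of all Oseledets projections over the two blocks. For $a\notin J$, define the left and right \emph{defects}
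$$\ell(a)=\min_{\Pi\in\mathcal P}\frac{N((1-\Pi)a)}{N(a)},\qquad r(a)=\min_{\Pi\in\mathcal P}\frac{N(a(1-\Pi))}{N(a)}.$$

\smallskip\noindent\emph{Step 1: gluing.} We claim that there is an integer $M\ge1$ with the following property. If $a,b\notin J$ have all their defects at most $1/M$, then some word $K$ containing $v$ satisfies
\begin{equation}\label{eq:glue}
|K|\le M,\qquad N(bL_Ka)\ge M^{-1}N(a)N(b).
\end{equation}
Otherwise, choose counterexamples $a_M,b_M$ with $N(a_M)=N(b_M)=1$. Since $\mathcal P$ is compact, along a subsequence we have $N(a_M-\Pi'a_M\Pi)\to0$ for some fixed $\Pi,\Pi'\in\mathcal P$. The space $\Pi'\Alg\Pi$ is finite-dimensional. So along a further subsequence, $a_M$ converges in $\Alg/J$ to an element $a$ with $N(a)=1$. In the same way we may assume $b_M\to b$ with $N(b)=1$.

Then $bL_K a\in J$ for all words $K$ containing $v$. By linearity and density, $b\Alg L_v\Alg a\subset J$. This contradicts the primeness of $J$, and the claim follows.

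Put $D=M\max_{|K|\le M}\|L_K\|\ge1$. Whenever \eqref{eq:glue} holds,
\begin{equation}\label{eq:defect}
\ell(bL_Ka)\le D\,\ell(b),\qquad r(bL_Ka)\le D\,r(a).
\end{equation}
Call a nonempty word $w$ \emph{good} if $L_w\notin J$ and both defects of $L_w$ are at most $1/(DM)$.

\smallskip\noindent\emph{Step 2: an upper bound for good words.} Let $Z_n$ be the total weight of the good words of length $n$, and let $w_1,\dots,w_m$ be such words. Start from any $a_0\in\mathcal P$. It lies outside $J$ by Lemma \ref{lem:see}, and both of its defects vanish.

Using Step 1, define $a_j=L_{w_j}L_{K_j}a_{j-1}$ inductively, with \eqref{eq:glue} holding at each step. This is possible because \eqref{eq:defect} gives $\ell(a_j)\le1/M$ and $r(a_j)=0$. With $c=M^{-t}e^{-M|\Pres|}$, we obtain
$$\omega(K_1w_1\cdots K_mw_m)\ge c^m\omega(w_1)\cdots\omega(w_m).$$
The word on the left, together with the lengths $|K_j|$, determines $w_1,\dots,w_m$. Hence
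$$\Big(\frac{cZ_n}{M+1}\Big)^m\le\sum_{mn\le|w|\le m(n+M)}\omega(w).$$
By \eqref{eq:pressure}, the right side is at most $e^{o(m)}$ as $m\to\infty$. So $Z_n\le(M+1)/c$ for all $n$, and
\begin{equation}\label{eq:upper}
\sum_{w\text{ good}}\omega(w)e^{-s|w|}\le C/s\qquad\text{for }s>0.
\end{equation}

\smallskip\noindent\emph{Step 3: a lower bound for good words.} We have $(1-\Pi(\s^nx))L^n_x=L^n_x(1-\Pi(x))$. So by Lemma \ref{lem:see}(2), for all but finitely many $w\in\mathcal R_1\cup\mathcal R_2$, the operator $L_w$ lies outside $J$ and has both defects at most $1/(D^2M)$. Discard the exceptions. For each pair $(w_1,w_2)\in\mathcal R_1\times\mathcal R_2$, choose $K$ by Step 1. By \eqref{eq:defect} the word $w_1Kw_2$ is good, and its weight is at least $c\,\omega(w_1)\omega(w_2)$.

We claim that $(w_1,w_2)\mapsto w_1Kw_2$ has bounded multiplicity. Suppose $w_1Kw_2=w_1'K'w_2'$ with $w_1'=w_1Ku$. In case (b) this is impossible, because $w_1'$ would contain $v$ although $B_1\subset\operatorname{supp}\mu_1$.

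In case (a), the word $u$ is a suffix of $w_1'$ and a prefix of $w_2$. Thus $u=x_{-|u|}\dots x_{-1}$ for some $x\in B_1$, and $u=y|_{|u|}$ for some $y\in B_2$. The measures $\mu_1$ and $\mu_2$ differ on some cylinder, so the uniform convergence of frequencies bounds $|u|$.

In both cases, then, a given word admits boundedly many values of $|w_1|$, and at most $M+1$ values of $|K|$. This proves the claim.

By Lemma \ref{lem:pole}, there are $c',c''>0$ such that, for small $s>0$,
$$\sum_{w\text{ good}}\omega(w)e^{-s|w|}\ge c'\prod_{i=1,2}\ \sum_{w\in\mathcal R_i}\omega(w)e^{-s|w|}\ge c''/s^2 .$$
This contradicts \eqref{eq:upper}.
\end{proof}

\subsection{Approximable measures}

\begin{lem}\label{lem:limit}
Let $m$ be an approximable invariant measure. There is a set of ergodic measures, of full measure in the ergodic decomposition of $m$, any two of which are seen by a common closed prime ideal.
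\end{lem}

\begin{proof}
Let $\mu_{p_j}\to m$ and $\lambda(p_j)\to\lambda(m)$. By Lemmas \ref{lem:prime} and \ref{lem:see}, there are closed prime ideals $J_j$ such that $N_j=\dist(\cdot,J_j)$ sees $\mu_{p_j}$. The $N_j$ are $1$-Lipschitz and $\Alg$ is separable. So we may assume that they converge pointwise to an admissible seminorm $N$. For every $n$,
$$\lambda(p_j)\le\frac1n\sum_{|w|=n}\mu_{p_j}[w]\log N_j(L_w).$$
With the convention $0\log0=0$, the function $(a,b)\mapsto a\log b$ is upper semi-continuous on $[0,1]\times[0,\infty)$. Letting $j\to\infty$ and taking the infimum over $n$, we get $\lambda(m)\le\lambda(N,m)$.

Both sides are integrals over the ergodic decomposition, and $\lambda(N,\cdot)\le\lambda(\cdot)$. Hence $N$ sees almost every ergodic component $\mu$ of $m$. By Lemma \ref{lem:see}(1), this means that $N$ does not vanish on one particular element of $\Alg$. The same is then true of $N_j$ for all large $j$. So $J_j$ sees $\mu$ for all large $j$.
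\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
We may assume $\psi=0$. Ergodic measures are approximable by Lemma \ref{lem:closing}. Conversely, let $m$ be an approximable equilibrium state. By Lemma \ref{lem:limit} and Proposition \ref{prop:key}, almost all of its ergodic components coincide, so $m$ is ergodic. Finally, the equilibrium states form a convex set, and this set is a single point exactly when all of its elements are ergodic.
\end{proof}

\section{Proof of Theorem \ref{thm:A}}\label{sec:A}

We first locate the transition maps inside $\Alg$.

\begin{lem}\label{lem:ident}
For each periodic point $p$ there is an isomorphism $e_pV\cong E_p\otimes\C$ with the following property. Let $p,q$ be periodic, let $K$ be a word, and put $z=p^-.Kq^+$. Then $e_qL_K|_{e_pV}$ corresponds to $\Theta_{(z,|K|)}$ if $z\in\Sigma$, and it is zero otherwise.
\end{lem}

\begin{proof}
Write $p=w^\infty$, $n=|w|$, $L=L_w$, $P=\A^n(p)$ and $R=e^{n\lambda(p)}$. The norms of $(L|_{e_pV})^{-m}$ and $P^{-m}\pi_p$ are $R^{-m}e^{o(m)}$. By Lemma \ref{lem:exp}, $\mix{\A_{w^m}}=R^me^{o(m)}$. By \eqref{eq:slow}, $R^{-m}\|L^m(1-e_p)\|$ decays exponentially.

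Define $\ev_p\colon V\to\C^d$ by $\phi\cdot\ev_pF=F(p^+)(\phi)$ for constant $\phi$. Let $V_p$ be the closed subspace consisting of the elements $[p^-,r]$. By \eqref{eq:state}, $V_p$ is $L$-invariant, and $\ev_pL=P\,\ev_p$ on it.

Apply \eqref{eq:frozen} to the word $w^m$, with $u_0=p^-$ and $y_0=p^+$. The range of $\mathsf Q^0_{w^m}$ lies in $V_p$, so
$$\dist(L^mF,V_p)\le2\eta^{mn}R^me^{o(m)}\|F\|.$$
Taking $F=(L|_{e_pV})^{-m}F'$ and letting $m\to\infty$ shows that $e_pV\subset V_p$.

If $F\in e_pV$ and $\ev_pF=0$, then $\mathsf R^0_{w^m}F=0$. Hence $\|L^mF\|\le2\eta^{mn}R^me^{o(m)}\|F\|$, which forces $F=0$. So $\ev_p$ is injective on $e_pV$. It intertwines $L$ and $P$, and therefore maps $e_pV$ into $E_p\otimes\C$.

For $v\in E_p\otimes\C$, put $F_m=L^m[p^-,P^{-m}v]$. Then $\ev_pF_m=v$ and $(1-e_p)F_m\to0$. It follows that $\ev_p\colon e_pV\to E_p\otimes\C$ is an isomorphism, and that $F_m$ converges to the preimage $F_v$ of $v$. Splitting $L^m=L^me_p+L^m(1-e_p)$ also shows that $P^{-m}\pi_p\ev_pL^m\to\ev_pe_p$ in norm.

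Now write $q=(w')^\infty$, with $|w'|=|w|=n$, and put $Q=\A^n(q)$. The two limits just obtained and \eqref{eq:state} give
$$\ev_qe_qL_KF_v=\lim_{m\to\infty}Q^{-m}\pi_q\,\A_{w^mK(w')^m}(p^-,q^+)\,P^{-m}v .$$
If $z\in\Sigma$, this is \eqref{eq:theta}. Otherwise every term is zero.
\end{proof}

\begin{lem}\label{lem:linked}
For periodic points $p,q$, the following are equivalent.
\begin{enumerate}
\item $p$ and $q$ are linked.
\item Some closed prime ideal sees both $\mu_p$ and $\mu_q$.
\item There are arbitrarily long nonzero products of maps $\Theta_{\gamma'}\Theta_\gamma$, where $\gamma$ is a connection from $p$ to $q$ and $\gamma'$ is a connection from $q$ to $p$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\mathfrak I$ be the linear span of $e_p\Alg e_q\Alg e_p$. It is a finite-dimensional algebra of operators on $e_pV$. By Lemma \ref{lem:ident} and the density of the span of the $L_K$, it is spanned by the maps $\Theta_{\gamma'}\Theta_\gamma$. Thus (3) says that $\mathfrak I$ is not a nilpotent algebra.

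Assume (1). Then $\mathfrak I$ contains a non-nilpotent element, and hence a nonzero idempotent. A closed prime ideal that avoids this idempotent contains neither $e_p$ nor $e_q$. This gives (2), by Lemmas \ref{lem:prime} and \ref{lem:see}.

Assume (2). By primeness, there are arbitrarily long products $e_pa_1e_qa_2e_p\cdots e_p$ outside the ideal. This gives (3).

Finally, if (1) fails, then the trace vanishes on a spanning set of $\mathfrak I$, and so on all of $\mathfrak I$. Every element of $\mathfrak I$ is then nilpotent, because all of its powers have trace zero. By Wedderburn's theorem $\mathfrak I$ is nilpotent, so (3) fails.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
(1)$\Rightarrow$(2). We may assume $\psi=0$. Let $\mu_1,\mu_2$ be ergodic equilibrium states, and let $p_1,p_2$ be the periodic points given by Lemma \ref{lem:see}(3). By Lemma \ref{lem:linked}, a closed prime ideal sees $\mu_{p_1}$ and $\mu_{p_2}$. It therefore sees $\mu_1$ and $\mu_2$, and Proposition \ref{prop:key} gives $\mu_1=\mu_2$.

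For the support, let $v$ be a word that occurs in $\Sigma$, and let $q$ be a periodic point containing $v$. Some closed prime ideal $J$ sees both $\mu_1$ and $\mu_q$. Since $\lambda(q)>-\infty$, we have $L_v\notin J$. So $\mu_1[v]>0$ by Proposition \ref{prop:key}.

(2)$\Rightarrow$(3) is immediate.

(3)$\Rightarrow$(4). We use a convexity argument of a kind familiar from large deviations \cite{Kif}. Let $m$ be an invariant measure, and enumerate the indicator functions of cylinders as $g_1,g_2,\dots$. Put
$$G(\mu)=h_\mu(\s)+\lambda(\mu),\qquad c_i(\mu)=\int g_i\,d\mu-\int g_i\,dm.$$
Let $\mu_k$ maximize the upper semi-continuous function $G(\mu)-k\sum_{i\le k}c_i(\mu)^2$. Since $G$ is affine, differentiating along segments that start at $\mu_k$ shows that $\mu_k$ is an equilibrium state of
$$\Phi_\A-2k\sum_{i\le k}c_i(\mu_k)g_i.$$
By (3), $\mu_k$ is ergodic, and hence approximable. Comparison with $m$ gives
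$$G(\mu_k)\ge G(m)+k\sum_{i\le k}c_i(\mu_k)^2 .$$
As $G$ is bounded, $\mu_k\to m$. Moreover $G(\mu_k)\ge G(m)$, and both the entropy and $\lambda$ are upper semi-continuous, so $\lambda(\mu_k)\to\lambda(m)$. A diagonal argument shows that $m$ is approximable.

(4)$\Rightarrow$(1). Apply Lemma \ref{lem:limit} to $\frac12(\mu_p+\mu_q)$, and then apply Lemma \ref{lem:linked}.
\end{proof}

\section{Proof of Theorem \ref{thm:C}}\label{sec:C}

\begin{lem}\label{lem:US}
Suppose that $\A$ is not weakly irreducible. Then there are periodic points $p,q$ and $\A$-invariant fields of subspaces $U\ne0$ on $\W^u(\Orb_p)$ and $S\ne\R^d$ on $\W^s(\Orb_q)$ such that
$$U\subset S\quad\text{on }\W^u(\Orb_p)\cap\W^s(\Orb_q).$$
Moreover, $U(p)\subset E_p$, $U=h^u_p\,U(p)$ on $\Wl^u(p)$, and $S=\ker h^s_q$ on $\Wl^s(q)$.
\end{lem}

\begin{proof}
Take $p,q$ that are not linked. Suppose that each nonzero vector of $E_p$, and each nonzero vector of $E_q$, had nonzero image under some transition map to the other space. Then Lemma \ref{lem:linked}(3) would hold. So after possibly exchanging $p$ and $q$, the intersection $U_0$ of the kernels of all transition maps from $p$ to $q$ is nonzero.

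Let $n$ be the least period of $p$. By \eqref{eq:equiv}, $\Theta_{(z,k)}\A^n(p)=\Theta_{(\s^{-n}z,k+n)}$, so $U_0$ is $\A^n(p)$-invariant. By \eqref{eq:equiv} again, the fields $h^u_pU_0$ and $\ker h^s_q$ extend to invariant fields on $\W^u(\Orb_p)$ and $\W^s(\Orb_q)$. They are nonzero and proper, respectively, by Lemma \ref{lem:partial}. Every orbit in the intersection comes from a connection $(z,k)$, and $h^s_q(\s^kz)\A^k(z)h^u_p(z)U_0=0$. Hence $U\subset S$ there.
\end{proof}

In Sections \ref{ss:hol} and \ref{ss:double} we assume that $\A$ is not weakly irreducible. Starting from $U$ and $S$, we construct the sub-bundle that the hypothesis excludes.

\subsection{Cocycles with holonomies}\label{ss:hol}
Assume that $H^s$ exists. Following an idea from the work of Bochi and Garibaldi \cite{BG} on spannability, set
$$\overline U(x)=\operatorname{span}\{H^s_{z,x}U(z)\colon z\in\W^s(x)\cap\W^u(\Orb_p)\}.$$
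This field is nonzero and invariant under $\A$ and $H^s$. Since $h^s_q(z)=\pi_qH^s_{z,q}$, we have $\overline U(q)\subset\ker\pi_q\ne\R^d$.

Suppose that $z$ occurs in the definition of $\overline U(x)$ and agrees with $x$ on $[k,\infty)$, where $k\ge0$. For $x'$ near $x$, let $z(x')$ agree with $z$ on $(-\infty,k)$ and with $x'$ on $[k,\infty)$. Then $H^s_{z(x'),x'}U(z(x'))\subset\overline U(x')$ depends continuously on $x'$. So every vector of $\overline U(x)$ extends to a continuous local section of $\overline U$.

The set where $\dim\overline U$ is maximal is therefore open. It is also a union of stable sets, and every stable set is dense, so it is all of $\Sigma$. Thus $\overline U$ is a continuous sub-bundle, which proves (2). We note for later use that $\overline U$ is H\"older if $H^s$ is H\"older in the pair of points, since the local sections are then H\"older.

Suppose in addition that $d=2$ and that $H^u$ exists. Then $\overline U$ is a line bundle containing $U$. So on $\W^u(p)$ it equals $U(z)=H^u_{p,z}U(p)$. Every pair of points with a common past is a limit of such pairs in $\W^u(p)$. By continuity, $\overline U$ is $H^u$-invariant. This proves (1).

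\subsection{Twice the fiber-bunching range}\label{ss:double}
Assume $d=2$ and \eqref{eq:double}. Choose $\Lambda\in(\rho^{-1},\rho^{-2})$ with $\|\A(x)\|\|\A(x)^{-1}\|\le\Lambda$ for all $x$. Each $\A(x)^{\pm1}$ is then $\Lambda$-Lipschitz for the angle metric on $\R\mathbb P^1$. The line fields $U$ and $S$ coincide on the sets
$$X_m=\{z\colon\s^{-m}z\in\Wl^u(\Orb_p),\ \s^mz\in\Wl^s(\Orb_q)\}.$$
By mixing, there is $\kappa$ such that each $x$ agrees on $[-n,n]$ with a point $z_n(x)\in X_{n+\kappa}$. We choose $z_n(x)$ to depend only on $x_{-n},\dots,x_n$.

Let $m=n+\kappa+2$. We claim that if $z,z'\in X_m$ agree on $[-n,n]$, then
\begin{equation}\label{eq:cauchy}
\angle(U(z),U(z'))\le C(\Lambda\rho^2)^n .
\end{equation}
Let $z''\in X_m$ have the past of $z$ and the future of $z'$. The points $\s^{-m}z$ and $\s^{-m}z''$ lie in the local unstable set of a point of $\Orb_p$, at distance at most $\theta^{m+n}$. The field $U$ is $\alpha$-H\"older on these finitely many sets, by Lemma \ref{lem:partial}. Iterating forward $m$ times gives
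$$\angle(U(z),U(z''))\le C\Lambda^m\rho^{m+n}+C\sum_{j=1}^m\Lambda^{j-1}\rho^{n+j}\le C(\Lambda\rho^2)^n .$$
Iterating backward from time $m$ gives the same bound for $\angle(S(z''),S(z'))$. Since $U=S$ on $X_m$, the claim follows.

We have $\Lambda\rho^2<1$. By \eqref{eq:cauchy}, the line fields $x\mapsto U(z_n(x))$ converge uniformly at an exponential rate. The $n$-th of them depends only on $x_{-n},\dots,x_n$, so the limit is H\"older. Applying \eqref{eq:cauchy} to $\s z_{n+1}(x)$ and $z_n(\s x)$ shows that the limit is $\A$-invariant. This proves (3).

\begin{proof}[Proof of Corollary \ref{cor:plane}]
If uniqueness fails, then Theorems \ref{thm:A} and \ref{thm:C}(3) give a H\"older invariant line bundle. H\"older bundles over $\Sigma$ are H\"older trivial, so $\A$ is H\"older conjugate to an upper triangular cocycle. For upper triangular H\"older cocycles, the assertion of the corollary is \cite[Theorem C]{BP}.
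\end{proof}

\subsection{Optimality}
Let $\Sigma=\{0,1\}^\Z$ and $p=0^\infty$. With the convention $\rho^\infty=0$, define the $\alpha$-H\"older functions
$$\xi^+(x)=\rho^{\min\{i\ge0\colon x_i=1\}},\qquad\xi^-(x)=\rho^{\min\{i\ge0\colon x_{-1-i}=1\}}.$$
Put $v=\xi^++\sqrt{-1}\,\xi^-\in\C=\R^2$. This vector vanishes only at $p$. Let $c=\rho^{-1}-1$, and set
$$\A(x)=\begin{cases}\diag(\rho^{-1},\rho)&\text{if }x_0=0,\\ \text{multiplication by }c\,v(\s x)/v(x)&\text{if }x_0=1.\end{cases}$$
If $x_0=1$, then $\xi^+(x)=\xi^-(\s x)=1$. So $\A$ is invertible and $\alpha$-H\"older, and $\|\A(x)\|\|\A(x)^{-1}\|\le\rho^{-2}$ everywhere. With $g=1+(\xi^+\xi^-)^2$, checking the two cases gives
$$\A(x)v(x)=c^{x_0}v(\s x),\qquad\det\A(x)=c^{2x_0}g(\s x)/g(x).$$

Let $\mu\ne\delta_p$ be ergodic. Almost every orbit returns to $[1]$, where $1\le|v|\le\sqrt2$. So $v$ has exponent $\mu[1]\log c$, and by the formula for the determinant the other exponent is the same. Therefore
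$$h_\mu(\s)+\lambda(\mu)=h_\mu(\s)+\mu[1]\log c\le\log(1+c)=\log\rho^{-1},$$
with equality exactly for the Bernoulli measure with $\mu[0]=\rho$. Since $\lambda(p)=\log\rho^{-1}$, this Bernoulli measure and $\delta_p$ are both equilibrium states of $\Phi_\A$. (For an isolated exponent of a different kind, see \cite{Boc}.)

Suppose that $E$ is a continuous invariant line bundle. Then $E(p)$ is a coordinate axis. Say it is horizontal; the other case is symmetric under time reversal. A non-horizontal line over $\Wl^u(p)$ would tend to the vertical under backward iteration, so $E$ is horizontal on $\Wl^u(p)$. Thus $E=\R v$ on $\W^u(p)\setminus\{p\}$, and by density on $\Sigma\setminus\{p\}$. But $v$ is vertical on $\Wl^s(p)\setminus\{p\}$, which contradicts continuity at $p$. This completes the proof of Theorem \ref{thm:C}. \qed

\section{Proof of Theorem \ref{thm:D}}\label{sec:D}

\subsection{The upper bound}
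Let $\varpi(x)\in\Wl^s(x)$ have a past that depends only on $x_0$. Conjugating $\A$ by the H\"older map $x\mapsto H^s_{x,\varpi(x)}$ gives the cocycle
$$\B(x)=H^s_{\s\varpi(x),\varpi(\s x)}\A(\varpi(x)),$$
which depends only on $x^+$. Invariant sub-bundles of $\B$ that depend only on $x^+$ correspond to sub-bundles invariant under $\A$ and $H^s$.

Take a maximal chain of H\"older $\B$-invariant sub-bundles that depend only on $x^+$. In an adapted H\"older frame, also depending only on $x^+$, the cocycle is block upper triangular. Call its diagonal blocks $\B_1,\dots,\B_r$. Each block has the identity as its local canonical stable holonomy. Each is weakly irreducible, since otherwise the H\"older bundle $\overline U$ of Section \ref{ss:hol} would refine the chain. By Theorem \ref{thm:A}, $t\Phi_{\B_i}+\psi$ has a unique equilibrium state $\mu_i$.

For ergodic $\mu$ we have the standard identity $\lambda(\A,\mu)=\max_i\lambda(\B_i,\mu)$. If $\mu$ is an ergodic equilibrium state of $t\Phi_\A+\psi$ and the maximum is attained at $i$, then $\mu=\mu_i$. So there are at most $r\le d$ ergodic equilibrium states.

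Suppose that there are $d$ of them. Then all blocks are scalar, and $\mu_1,\dots,\mu_d$ are distinct equilibrium states. It follows that $\int\log|\B_1|\,d\mu_1>\int\log|\B_i|\,d\mu_1$ for all $i>1$. These inequalities persist for some periodic measure $\mu_p$ near $\mu_1$.

Let $E$ be the line bundle, invariant under $\A$ and $H^s$, that corresponds to the first member of the chain. Then $E(p)=E_p$. Let $n$ be the period of $p$ and $P=\A^n(p)$. For $z\in\W^u(p)$,
$$P^{-m}H^u_{z,p}E(z)=H^u_{\s^{-mn}z,p}E(\s^{-mn}z)\longrightarrow E_p .$$
The line $E_p$ is strictly dominant for $P$, so no other line converges to it under $P^{-1}$. Hence $H^u_{z,p}E(z)=E_p$. As in Section \ref{ss:hol}, density and continuity show that $E$ is $H^u$-invariant. This contradicts irreducibility.

\subsection{Sharpness}
Let $\Sigma=\{0,1\}^\Z$, and fix $b\in(\rho,\rho^{1/2})$. For $i<d$, put $a_i(0)=1+\delta_i$ and $a_i(1)=1-\delta_i$, and set
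$$\B(x)=\diag(a_1(x_0),\dots,a_{d-1}(x_0),b).$$
We take the $\delta_i$ small, so that $\rho<b_-\le b/a_i\le b_+<\rho^{1/2}$ for some constants $b_\pm$. We also take them generic, so that the products $\B_I(0)=\prod_{i\in I}\B_{ii}(0^\infty)$, for $I\subset\{1,\dots,d\}$, are pairwise distinct.

Each $\log a_i$ has pressure $\log2$, and these functions have distinct Bernoulli equilibrium states. So $\Phi_\B$ has exactly $d-1$ ergodic equilibrium states. It remains to conjugate $\B$ continuously to an irreducible, fiber-bunched, $\alpha$-H\"older cocycle.

Let $Z$ be the matrix with ones in the positions $(d,i)$, $i<d$, and zeros elsewhere. For small $\ep>0$ and $k\in\Z$, define
$$X_k(x)=\B^k(x)^{-1}(1+\ep x_kZ)\B^k(x),\qquad Y_k(x)=\B^k(x)^{-1}(1+\ep x_kZ^\intercal)\B^k(x).$$
For $n\ge0$, the nonzero entries of $X_{-n}-1$ and $Y_n-1$ lie in $[\ep b_-^n,\ep b_+^n]$. Also $\B(x)^{-1}X_k(\s x)\B(x)=X_{k+1}(x)$, and the same holds for $Y_k$. The products
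$$G_n=X_{-1}Y_1X_{-2}Y_2\cdots X_{-n}Y_n,\qquad D_n=X_0Y_2X_{-1}Y_3\cdots X_{-n+1}Y_{n+1}$$
converge uniformly to continuous maps $G,D$ within $O(\ep)$ of the identity. Define
$$\A(x)=G(\s x)\B(x)G(x)^{-1}=\B(x)D(x)G(x)^{-1}.$$
Since $\|\B(x)\|\|\B(x)^{-1}\|\le b_-^{-1}<\rho^{-1}$, the fiber-bunching inequality holds for $\A$ when $\ep$ is small.

To check the regularity, put $R_n=D_nX_{-n}Y_{n+1}^{-1}G_n^{-1}$. This matrix depends only on $x_{-n},\dots,x_{n+1}$, and it converges to $DG^{-1}$. We have
$$R_{n+1}-R_n=D_nX_{-n}\big(Y_{n+2}X_{-n-1}Y_{n+2}^{-1}Y_{n+1}^{-1}X_{-n-1}^{-1}-Y_{n+1}^{-1}\big)G_n^{-1}.$$
The first order terms in the bracket cancel, so it is $O(b_+^{2n})=O(\rho^n)$. Hence $\A$ is $\alpha$-H\"older.

Suppose now that $E$ is a proper nonzero sub-bundle invariant under $\A$ and both holonomies. Then $E$ is $\alpha$-H\"older, by \cite[Corollary 3.5]{BG}. The bundle $G^{-1}E$ is continuous and $\B$-invariant. Let $O_I$ be the set where its Pl\"ucker coordinate of index $I$ is nonzero. Each $O_I$ is open and invariant, so it is empty or dense.

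Suppose that $O_I$ and $O_{I'}$ are both nonempty. Then their intersection contains a cylinder. Along each periodic orbit through that cylinder, the products of $\B_I$ and of $\B_{I'}$ are equal. Comparing two such orbits whose periods differ by one inserted $0$ gives $\B_I(0)=\B_{I'}(0)$, so $I=I'$. Therefore $E=G\,\R^I$ for a single coordinate subspace $\R^I$.

At $0^\infty$ we have $G=1$. If $d\notin I$, let $x$ have a single $1$, at position $-n$, so that $G(x)=X_{-n}(x)$. If $d\in I$, put the single $1$ at position $n$, so that $G(x)=Y_n(x)$. In both cases $\dist(x,0^\infty)=\theta^n$, while the distance from $E(x)$ to $E(0^\infty)=\R^I$ is at least a constant times $b_-^n$. Since $b_->\rho$, the bundle $E$ is not $\alpha$-H\"older. This contradiction shows that $\A$ is irreducible. \qed

\section{Application to Anosov diffeomorphisms}\label{sec:anosov}

Let $f$ be a topologically mixing Anosov diffeomorphism, and let $\A$ be a H\"older automorphism of a H\"older vector bundle that covers $f$. An example is $Df|_{E^u}$ when $f$ is $C^{1+\alpha}$, with no condition on $\dim E^u$ or on bunching. Equilibrium states and approximability are defined as before.

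\begin{cor}
Theorem \ref{thm:B} holds over $f$, and conditions (2) and (4) of Theorem \ref{thm:A} are equivalent over $f$. These conditions hold if the lift of $\A$ to a Markov coding is weakly irreducible.
\end{cor}

\begin{proof}
A Markov partition gives a H\"older, finite-to-one factor map $\pi\colon\Sigma\to M$ onto the manifold \cite{Bow}. The pulled-back bundle is H\"older trivial. The map $\pi_*$ is onto, and it preserves entropy and the top exponent. Thus an invariant measure on $\Sigma$ is an equilibrium state exactly when its image is one. This gives the last assertion.

Ergodic measures have ergodic lifts, so they are approximable. Conversely, let $m$ be an approximable equilibrium state. Lift the approximating periodic orbits and pass to a subsequence. The limit is an approximable equilibrium state on $\Sigma$ that projects to $m$. It is ergodic by Theorem \ref{thm:B}, and so is $m$. This proves Theorem \ref{thm:B} over $f$, and with it the implication (4)$\Rightarrow$(2). The converse is the convexity argument of Section \ref{sec:A}, with $(g_i)$ a sequence of H\"older functions that is dense in $C(M)$.
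\end{proof}

\end{document}
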